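\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A short proof of $W^{\sigma,p}$ estimates]
{A Short Proof of $W^{\sigma,p}$ Estimates for Fully Nonlinear
Integro-Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kitano's $W^{\sigma,p}$ estimate for concave
equations in the fractional Hessian. An elementary argument shows that the
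Riesz potential of a viscosity solution solves a second order equation in the
viscosity sense, so that the estimate of Caffarelli and Escauriaza applies to
it directly. No nonlocal existence, regularity or comparison theorem is used.
The proof also removes the hypothesis $\sigma>n/p$, with a constant
independent of $\sigma\in(0,2)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$ and $\sigma\in(0,2)$. This note concerns the nonlocal Bellman
equation
\begin{equation}\label{eq1}
\inf_{\beta\in\mathscr{B}}\frac{\A}{2}\int_{\R^n}\delta(u,x,y)
\frac{y^TA_\beta(x)y}{|y|^{n+2+\sigma}}\,dy=f(x)\quad\text{in }B_3,
\end{equation}
in which $\delta(u,x,y):=u(x+y)+u(x-y)-2u(x)$, the index set $\mathscr{B}$ is
arbitrary, and $\A$ is the constant \eqref{A}. For a symmetric matrix $M$, put
\[
M_\sigma:=\frac{\sigma M+\Tr(M)\Id}{n+\sigma}.
\]
The ellipticity assumption is that every $A_\beta(x)$ lies in
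\[
S_{\lambda,\Lambda}:=\{A=A^T:\ A\geq0,\ \lambda\Id\leq A_\sigma\leq\Lambda\Id\},
\qquad 0<\lambda\leq\Lambda.
\]
Our aim is a simple proof of the $W^{\sigma,p}$ estimate for \eqref{eq1},
which is the main theorem of Kitano \cite[Theorem 4.1]{K}. It is contained in
Theorem \ref{main} below.

For second order equations, interior $W^{2,p}$ estimates are due to
Caffarelli \cite{Caf} when $p>n$, and to Escauriaza \cite{Esc} when $p$
exceeds a certain $p^*<n$. For nonlocal equations, Caffarelli and Silvestre
developed the H\"older theory \cite{CS09} and an Evans--Krylov theorem
\cite{CS11}, and Serra \cite{Serra} obtained Schauder estimates for rough
kernels.

Estimates by integral norms of $f$ are more delicate. Jiang and Xu \cite{JX}
recently showed that, for general kernels comparable to $|y|^{-n-\sigma}$, the
Aleksandrov--Bakelman--Pucci (ABP) estimate fails in every $L^p$ with
$p<\infty$. For the kernels in \eqref{eq1}, Guillen and Schwab \cite{GS} had
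found that the Riesz potential of order $2-\sigma$ turns the operator into one
of second order, when it acts on sufficiently regular functions. They deduced
an ABP estimate, from which Yu \cite{Y} derived $W^{\sigma,\e}$ estimates.
Kitano \cite{K} then proved both an ABP estimate in $L^p$ and the
$W^{\sigma,p}$ estimate. The former is used in \cite{ZMZ} to obtain potential
estimates and Sobolev regularity of order below $\sigma$.

The only earlier proof of the $W^{\sigma,p}$ estimate known to us is that of
\cite{K}. There the second order estimate is applied to Riesz potentials of
classical solutions, and most of the work lies in passing to viscosity
solutions. Regularized Dirichlet problems are solved by Serra's theorem, and
their solutions are shown to converge to $u$ by boundary barriers and the
$L^p$ ABP estimate. That estimate requires $\sigma>n/p$. Its own proof uses
Serra's theorem again, the comparison principle, and the almost everywhere
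second order differentiability of semiconcave functions.

We keep the idea, due to \cite{GS,K}, of applying second order theory to the
Riesz potential, but we need none of these further steps. We show that the
potential of $u$ itself is a viscosity solution of the second order equation.
Since the two viscosity inequalities can be checked separately, it is enough
to approximate $u$ by smooth functions satisfying \emph{one} inequality up to
a small error. A mollified inf-convolution does this at every point, because
small jumps contribute little to an operator of order less than two.

The devices involved are familiar. Inf-convolutions are standard in viscosity
theory, and their mollifications also appear in \cite[Proposition 2.3]{K},
where almost everywhere convergence of the operator is proved. Discarding
small jumps at a contact point is the mechanism of \cite[Lemma 3.3]{CS09}; see
also \cite{BI}. The harder problem of approximating $u$ by regular
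\emph{solutions} of nearby equations is treated in \cite{CS11,FR}. We use none
of these results; the only theorem we import is the second order one.

Section \ref{S2} fixes definitions, treats the Riesz potential and states the
second order theorem. Section \ref{S3} contains the reduction to a second
order equation, and Section \ref{S4} deduces the $W^{\sigma,p}$ estimate.

\section{Preliminaries}\label{S2}

We write $B_r(x)$ for open balls, $B_r:=B_r(0)$, and $\|\cdot\|_\infty$ for
the norm of $L^\infty(\R^n)$. Let $C_b:=C(\R^n)\cap L^\infty(\R^n)$, and let
$C_b^\infty$ consist of the smooth functions that are bounded together with
each derivative. The space $\mathscr{S}^n$ of symmetric matrices carries the
norm $|M|:=\Tr(M^2)^{1/2}$. The linear map $M\mapsto M_\sigma$ preserves order
and trace, and
\[
|M_\sigma|\leq|M|,\qquad \Tr(AM_\sigma)=\Tr(A_\sigma M).
\]
In particular,
\begin{equation}\label{trace}
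n\lambda\leq\Tr A\leq n\Lambda\quad\text{and}\quad|A|\leq n\Lambda
\qquad\text{for }A\in S_{\lambda,\Lambda}.
\end{equation}
The normalizing constant is
\begin{equation}\label{A}
\A:=\frac{2^\sigma\Gamma((n+\sigma)/2)}{\pi^{n/2}|\Gamma(-\sigma/2)|}
=\sigma(2-\sigma)\frac{2^{\sigma-2}\Gamma((n+\sigma)/2)}
{\pi^{n/2}\Gamma(2-\sigma/2)}\leq C(n)\sigma(2-\sigma).
\end{equation}

If $v$ is bounded and is $C^2$ near $x$, its fractional Hessian at $x$ is
\[
D^\sigma v(x):=\frac{\A}{2}\int_{\R^n}\delta(v,x,y)
\frac{y\otimes y}{|y|^{n+2+\sigma}}\,dy.
\]
For $\psi\in C_0^\infty(\R^n)$ we have
$\int|\delta(\psi,x,y)|\,dx\leq C_\psi\min\{|y|^2,1\}$, so that
$D^\sigma\psi\in L^1(\R^n)$. For $u\in C_b$ we may therefore define
$D^\sigma u$ as the distribution $\psi\mapsto\int uD^\sigma\psi$. By Fubini's
theorem the two definitions agree on $C_b^\infty$. This is also the meaning of
$D^\sigma u$ in \cite[Theorem 4.1]{K}, where it arises as a weak limit.

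Equation \eqref{eq1} reads $G(x,D^\sigma u)=f$, with
\begin{equation}\label{G}
G(x,M):=\inf_{\beta\in\mathscr{B}}\Tr(A_\beta(x)M).
\end{equation}
Since $A_\beta\geq0$ and $\Tr A_\beta\leq n\Lambda$, this function satisfies
\begin{equation}\label{ell}
G(x,M)\leq G(x,N)+n\Lambda t
\quad\text{whenever }M\leq N+t\,\Id\text{ and }t\geq0.
\end{equation}

\begin{dfn}\label{visc}
Let $G:B_3\times\mathscr{S}^n\to\R$ satisfy \eqref{ell}. We call $u\in C_b$ a
viscosity supersolution of $G(x,D^\sigma u)=f$ in $B_3$ if
$G(x,D^\sigma w(x))\leq f(x)$ for every $x\in B_3$ and every function
\[
w=\begin{cases}\varphi&\text{in }V,\\ u&\text{in }\R^n\setminus V,\end{cases}
\]
where $V\Subset B_3$ is an open neighborhood of $x$,
$\varphi\in C^2(\overline V)$, $\varphi\leq u$ in $V$ and $\varphi(x)=u(x)$.
Reversing both inequalities defines subsolutions. A viscosity solution is both
a supersolution and a subsolution.
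\end{dfn}

The Riesz kernel of order $2-\sigma$ is
\[
K(y):=\frac{\A}{\sigma(n+\sigma-2)}|y|^{2-n-\sigma}.
\]
For $y\neq0$, differentiation gives
\begin{equation}\label{D2K}
D^2K(y)=\frac{\A}{\sigma}\,
\frac{(n+\sigma)\,y\otimes y-|y|^2\Id}{|y|^{n+2+\sigma}},
\qquad
[D^2K(y)]_\sigma=\A\frac{y\otimes y}{|y|^{n+2+\sigma}}.
\end{equation}
As $K*u$ may diverge for bounded $u$, we use the classical remedy of
subtracting a Taylor polynomial from the kernel. For $u\in C_b$ and
$x\in\overline{B_3}$, let
\begin{align*}
Pu(x):={}&\int_{B_4}K(x-y)u(y)\,dy\\
&+\int_{\R^n\setminus B_4}\{K(x-y)-K(y)+x\cdot DK(y)\}u(y)\,dy.
\end{align*}
Part (ii) below is a version of \cite[Lemma 5.1]{GS}; we include its proof.

\begin{prop}\label{Riesz}
Let $u\in C_b$.
\begin{enumerate}
\item[(i)] $Pu\in C(\overline{B_3})$ and
$\|Pu\|_{L^\infty(B_3)}\leq C(n)\sigma^{-1}\|u\|_\infty$. If $u_k\in C_b$ are
uniformly bounded and $u_k\to u$ locally uniformly, then $Pu_k\to Pu$
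uniformly in $B_3$.
\item[(ii)] $[D^2Pu]_\sigma=D^\sigma u$ in $B_3$ as distributions. If
$u\in C_b^\infty$, then $Pu\in C^2(B_3)$ and the identity holds pointwise.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By \eqref{A} and $n+\sigma-2\geq\sigma$, we have
$\int_{B_7}K\leq C(n)/\sigma$. If $|x|\leq3$, $|y|\geq4$ and $0\leq t\leq1$,
then $|y-tx|\geq|y|/4$. So Taylor's formula and \eqref{D2K} bound the
expression in braces by $C(n)|y|^{-n-\sigma}$. It follows that $Pu$ is
continuous and that
\[
\|Pu\|_{L^\infty(B_3)}\leq\frac{C(n)}{\sigma}
\left(\|u\|_{L^\infty(B_R)}+R^{-\sigma}\|u\|_\infty\right)
\quad\text{for all }R\geq4.
\]
Applied to $u$ and to $u_k-u$, this proves (i).

(ii) First let $u\in C_b^\infty$. By \eqref{D2K}, it suffices to show that
$Pu\in C^2(B_3)$ and
\begin{equation}\label{D2P}
D^2Pu(x)=\frac12\int_{\R^n}\delta(u,x,y)D^2K(y)\,dy\quad\text{for }x\in B_3.
\end{equation}
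A cutoff splits $u$ into a function vanishing in $B_4$ and a function with
compact support, so we may treat these cases separately. In the first,
differentiation under the integral gives $D^2Pu(x)=\int D^2K(y)u(x-y)\,dy$.
This is \eqref{D2P}, because $D^2K$ is even and $u(x)=0$. In the second,
$Pu-K*u$ is affine, whence
\[
D^2Pu(x)=(K*D^2u)(x)=\frac12\int_{\R^n}K(y)D_y^2\delta(u,x,y)\,dy.
\]
Integrate by parts twice in $B_R\setminus B_\e$. The boundary integrands are
bounded by a multiple of $K|D_y\delta|+|DK||\delta|$. On $\partial B_\e$ we
have $\delta=O(\e^2)$ and $D_y\delta=O(\e)$, so this sphere contributes
$O(\e^{2-\sigma})$. On $\partial B_R$, for large $R$, we have $\delta=-2u(x)$
and $D_y\delta=0$, so this sphere contributes $O(R^{-\sigma})$. Letting
$\e\to0$ and $R\to\infty$ gives \eqref{D2P}.

For $u\in C_b$, apply the identity to mollifications of $u$ and pass to the
limit, using (i) on the left and dominated convergence on the right.
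\end{proof}

We finally state the second order theorem.

\begin{thm}[Caffarelli \cite{Caf}, Escauriaza \cite{Esc}]\label{W2p}
There is $p^*=p^*(n,\lambda,\Lambda)\in[n/2,n)$, and for each
$p\in(p^*,\infty)$ there are $\theta_1,C_1>0$ depending only on
$n,\lambda,\Lambda,p$, such that the following holds. Let the maps
$A_\beta:B_3\to S_{\lambda,\Lambda}$ share a modulus of continuity, let
$f\in C(\overline{B_3})$, and let $U\in C(\overline{B_3})$ be a viscosity
solution of
\begin{equation}\label{local}
\inf_{\beta\in\mathscr{B}}\Tr([A_\beta(x)]_\sigma D^2U)=f\quad\text{in }B_3.
\end{equation}
Then $U\in W^{2,q}_{\mathrm{loc}}(B_3)$ for all $q<\infty$, and \eqref{local}
holds almost everywhere. If moreover
\begin{equation}\label{theta}
\frac1{r^n}\int_{B_r(x)}\sup_{\beta\in\mathscr{B}}|A_\beta(x)-A_\beta(y)|^n\,dy
\leq\theta_1\quad\text{for all }B_r(x)\subset B_3,
\end{equation}
then
\[
\|U\|_{W^{2,p}(B_2)}\leq C_1\left(\|f\|_{L^p(B_3)}+\|U\|_{L^\infty(B_3)}\right).
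\]
\end{thm}

\begin{rem}
The operator in \eqref{local} is concave and uniformly elliptic, uniformly in
$\sigma$. Hence the Evans--Krylov theorem supplies the $C^{1,1}$ estimates for
frozen coefficients that are assumed in \cite{Caf,Esc}. The regularity
assertion is \cite[Theorem 1]{Caf} (or \cite[Theorem 7.1]{CC}) on small balls,
where the coefficients have small oscillation. The estimate is
\cite[Theorem 1]{Caf} together with \cite[Theorem 1]{Esc}. It is thus needed
only for strong solutions, which is the form quoted in \cite{K}, and we may
take the same $p^*$ and $\theta_1$ as there.
\end{rem}

\section{Reduction to second order equations}\label{S3}

The goal of this section is the following statement, which does not require
concavity.

\begin{thm}\label{transfer}
Let $G\in C(B_3\times\mathscr{S}^n)$ satisfy \eqref{ell}, and let
$f\in C(B_3)$. If $u\in C_b$ is a viscosity supersolution (resp.,
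subsolution) of $G(x,D^\sigma u)=f$ in $B_3$, then $U=Pu$ is a viscosity
supersolution (resp., subsolution) of
\[
G(x,[D^2U]_\sigma)=f\quad\text{in }B_3.
\]
\end{thm}

For $u\in C_b$ and $h\in(0,1)$, consider the inf-convolution
\[
u_h(x):=\min_{z\in\R^n}\left\{u(z)+\frac{|x-z|^2}{2h}\right\},
\]
and let $x^*$ denote any minimizer. Comparison with $z=x$ gives
\begin{equation}\label{star}
u(x^*)\leq u_h(x)\leq u(x),\qquad|x-x^*|\leq2\sqrt{h\|u\|_\infty}.
\end{equation}
Thus $\|u_h\|_\infty\leq\|u\|_\infty$, and $u_h\to u$ locally uniformly as
$h\to0$. Using first $z=x^*$ and then $z=x^*\pm y$ as competitors for
$u_h(x\pm y)$, we get
\begin{equation}\label{two}
\delta(u_h,x,y)\leq\frac{|y|^2}{h}
\quad\text{and}\quad
\delta(u_h,x,y)\leq\delta(u,x^*,y)\qquad\text{for all }x,y\in\R^n.
\end{equation}
The first choice also gives $u_h(x+y)-u_h(x)\leq(2|x-x^*||y|+|y|^2)/(2h)$. By
\eqref{star}, $u_h$ is therefore uniformly continuous in $\R^n$.

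\begin{lem}\label{approx}
Let $u$ be a supersolution as in Theorem \ref{transfer}. There are
$v_h\in C_b^\infty$ with $\|v_h\|_\infty\leq\|u\|_\infty$, converging locally
uniformly to $u$ as $h\to0$, such that
\[
G(x^*,D^\sigma v_h(x))\leq f(x^*)+C(n)\Lambda h
\quad\text{whenever }|x^*|<3-h.
\]
\end{lem}

\begin{proof}
Define $r\in(0,h)$ by $r^{2-\sigma}=h^2$. Let $v_h$ be the convolution of
$u_h$ with a nonnegative mollifier, at a scale so small that
\begin{equation}\label{close}
\|v_h-u_h\|_\infty\leq\frac{r^2}{2h}.
\end{equation}
Since $r^2/(2h)<h$, only the last assertion of the lemma needs proof. Note
that averaging preserves the first inequality of \eqref{two}, so
$\delta(v_h,x,y)\leq|y|^2/h$.

Fix $x$ with $|x^*|<3-h$. The paraboloid $\varphi(z):=u_h(x)-|x-z|^2/(2h)$
lies below $u$ and equals $u$ at $x^*$. Let $w:=\varphi$ in $B_r(x^*)$ and
$w:=u$ elsewhere. By Definition \ref{visc},
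\begin{equation}\label{test}
G(x^*,D^\sigma w(x^*))\leq f(x^*).
\end{equation}
If $|y|<r$, then $\delta(w,x^*,y)=-|y|^2/h$. If $|y|\geq r$, then \eqref{two}
and \eqref{close} give
\[
\delta(w,x^*,y)=\delta(u,x^*,y)\geq\delta(u_h,x,y)
\geq\delta(v_h,x,y)-\frac{2r^2}{h}.
\]
In both cases,
\[
\delta(v_h,x,y)-\delta(w,x^*,y)\leq\frac2h\min\{|y|^2,r^2\}.
\]
We integrate this inequality, using $0\leq y\otimes y\leq|y|^2\Id$ and
\eqref{A}:
\begin{align*}
D^\sigma v_h(x)-D^\sigma w(x^*)
&\leq\frac{\A}{h}\int_{\R^n}\frac{\min\{|y|^2,r^2\}}{|y|^{n+\sigma}}\,dy\ \Id\\
&=\frac{2\A|\partial B_1|}{\sigma(2-\sigma)}\,\frac{r^{2-\sigma}}{h}\,\Id
\leq C(n)h\,\Id.
\end{align*}
The lemma now follows from \eqref{ell} and \eqref{test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Let $u$ be a supersolution, and suppose that $Pu-\phi$ has a local minimum at
$x_0\in B_3$, where $\phi$ is $C^2$. Subtracting $|x-x_0|^4$ from $\phi$, we
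may assume that the minimum is strict. By Proposition \ref{Riesz}(i),
$Pv_h\to Pu$ uniformly in $B_3$. Hence, for small $h$, the function
$Pv_h-\phi$ has a local minimum at a point $x_h$, with $x_h\to x_0$. At this
point $D^2\phi\leq D^2Pv_h$, and Proposition \ref{Riesz}(ii) gives
\[
[D^2\phi(x_h)]_\sigma\leq[D^2Pv_h(x_h)]_\sigma=D^\sigma v_h(x_h).
\]
Let $x_h^*$ be a minimizer for $u_h(x_h)$. Then $x_h^*\to x_0$ by
\eqref{star}. For small $h$, \eqref{ell} and Lemma \ref{approx} yield
\[
G(x_h^*,[D^2\phi(x_h)]_\sigma)\leq G(x_h^*,D^\sigma v_h(x_h))
\leq f(x_h^*)+C(n)\Lambda h.
\]
Since $G$ and $f$ are continuous, $G(x_0,[D^2\phi(x_0)]_\sigma)\leq f(x_0)$,
as required.

If $u$ is a subsolution, apply what we have proved to $-u$, $-f$ and the
function $(x,M)\mapsto-G(x,-M)$, which also satisfies \eqref{ell}.
\end{proof}

\section{$W^{\sigma,p}$ estimates}\label{S4}

We can now prove the main result.

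\begin{thm}\label{main}
Let $p\in(p^*,\infty)$ and $\sigma\in(0,2)$. Suppose that the maps
$A_\beta:B_3\to S_{\lambda,\Lambda}$ share a modulus of continuity and satisfy
\eqref{theta}, and that $f\in C(\overline{B_3})$. Then every viscosity
solution $u\in C(\R^n)\cap L^\infty(\R^n)$ of \eqref{eq1} has
$D^\sigma u\in L^p(B_2)$, and
\begin{equation}\label{estimate}
\|D^\sigma u\|_{L^p(B_2)}
\leq C\left(\|f\|_{L^p(B_3)}+\|u\|_{L^\infty(\R^n)}\right)
\end{equation}
with $C=C(n,\lambda,\Lambda,p)$.
\end{thm}

\begin{rem}
The case $\sigma\in(n/p,2)$ is \cite[Theorem 4.1]{K}. As there, $C$ depends
neither on $\sigma$ nor on the modulus of continuity, and the matrices
$A_\beta(x)$ may be singular.
\end{rem}

\begin{proof}
The function $G$ in \eqref{G} is continuous, because the $A_\beta$ are bounded
and equicontinuous. Moreover
$G(x,M_\sigma)=\inf_\beta\Tr([A_\beta(x)]_\sigma M)$. By Theorem
\ref{transfer}, $U:=Pu$ is thus a viscosity solution of \eqref{local}. Theorem
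\ref{W2p} and Proposition \ref{Riesz}(i) give
\begin{equation}\label{final}
\sigma\|D^2U\|_{L^p(B_2)}\leq C\left(\|f\|_{L^p(B_3)}+\|u\|_\infty\right).
\end{equation}
By Proposition \ref{Riesz}(ii), $D^\sigma u=[D^2U]_\sigma$. Hence
$D^\sigma u\in L^p(B_2)$ and $|D^\sigma u|\leq|D^2U|$. When $\sigma>n/p$, this
already proves \eqref{estimate}.

To cover all $\sigma\in(0,2)$ with one constant, write
\[
D^\sigma u=\frac{\sigma}{n+\sigma}D^2U+t\,\Id,
\qquad t:=\frac{\Delta U}{n+\sigma}.
\]
Since \eqref{local} holds almost everywhere, so does $G(x,D^\sigma u)=f$. By
\eqref{trace},
\[
n\lambda|t|\leq|G(x,t\,\Id)|\leq|f|+n\Lambda|D^\sigma u-t\,\Id|
\leq|f|+\Lambda\sigma|D^2U|.
\]
Therefore $|D^\sigma u|\leq C(|f|+\sigma|D^2U|)$ almost everywhere in $B_2$,
and \eqref{estimate} follows from \eqref{final}.
\end{proof}

\end{document}
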